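# Search-Space Reduction via (1+ε)-Essential Vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vertex is $c$-essential if it belongs to every $c$-approximate solution. Bumpus, Jansen and de Kroon showed that five classic deletion problems are fixed-parameter tractable in the number $\ell$ of vertices of an optimal solution that are not $c$-essential. Their constant is $c=2$ for Vertex Cover, Feedback Vertex Set, Odd Cycle Transversal and Directed Feedback Vertex Set, and $c=13$ for Chordal Vertex Deletion. We show that for all five problems and *every* $c>1$, an optimal solution can be found in time $f(\ell)\cdot n^{O(1)}$. The value $c=1$ is impossible unless NP = RP. To know when to stop, our algorithm needs a bound on $\ell$ or the value of the optimum. We also study algorithms that receive only the graph. Under the Unique Games Conjecture, the threshold for $c$ is then exactly $3/2$ for the first two problems, exactly $2$ for the next two, and between $3/2$ and $3$ for Chordal Vertex Deletion.

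## 1 Introduction

**Background and motivation.** An algorithm parameterized by solution size pays for every vertex of the solution, including those that no reasonable solution could omit. Bumpus, Jansen and de Kroon [4] proposed a way to discount such vertices. Call a vertex of $G$ *$c$-essential* if it lies in all solutions of size at most $c\cdot\mathrm{OPT}(G)$. Let $\mathcal E_c(G)$ be the set of these vertices, and put
$$\ell_c(G)=\mathrm{OPT}(G)-|\mathcal E_c(G)|.$$

The main theorem of [4] gives exact algorithms with running time $f(\ell_c(G))\cdot n^{O(1)}$. It has $c=2$ for Vertex Cover (VC), Feedback Vertex Set (FVS), Odd Cycle Transversal (OCT) and Directed Feedback Vertex Set (DFVS), and $c=13$ for Chordal Vertex Deletion (ChVD). These algorithms rest on *$c$-essential detection*: given $G$ and $k\ge\mathrm{OPT}(G)$, find a subset of an optimal solution, which must include $\mathcal E_c(G)$ if $k=\mathrm{OPT}(G)$.

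Lowering $c$ can only decrease $\ell_c$, and the decrease can be drastic. For VC on $K_{k,2k}$ we have $\ell_2=k$, but $\ell_c=0$ for all $c<2$. The authors of [4] asked whether one can go below $2$. Jansen and Verhaegh [12] proved that, under the Unique Games Conjecture (UGC), detection is NP-hard for DFVS when $c<2$ and for VC when $c<3/2$. They also extended the framework to other graph problems [12] and to Boolean MinCSPs [13]. To our knowledge, none of the five original constants has been lowered.

These lower bounds concern algorithms that commit to a single set. We allow a polynomially long list of sets instead. Call $S$ *$c$-faithful* if $\mathcal E_c(G)\subseteq S\subseteq X$ for some optimal solution $X$.

> **$c$-Essential list detection**
>
> **Input:** A graph $G$ and an integer $k$.
>
> **Task:** Output a list of vertex sets that contains a $c$-faithful set if $\mathrm{OPT}(G)=k$.

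Vertex Cover shows why a list helps. Let $X$ be a minimum vertex cover, of size $k$. Start with $U=\emptyset$, and while some $u\notin X$ has more than $\varepsilon k$ neighbors outside $N(U)$, add $u$ to $U$. Since $N(U)\subseteq X$, we end with $|U|\le1/\varepsilon$. The set
$$S_U=N(U)\cup\{v:|N(v)\setminus N(U)|>\varepsilon k\}$$
is then contained in $X$. For $v\in X\setminus S_U$, the cover $(X\setminus\{v\})\cup N(v)$ has size at most $(1+\varepsilon)k$. Hence $S_U$ is $(1+\varepsilon)$-faithful. The algorithm does not know $X$, but it can list $S_U$ for all $U$ of size at most $1/\varepsilon$.

**Results.** Our main theorem covers the whole range $c>1$ for all five problems.

**Theorem 1.1.** *Fix $c>1$ and a problem in Table 1, with its function $f$. There is an algorithm that, given $G$ and an integer $b\ge0$, runs in time $f(b)\cdot n^{O(1)}$ and outputs a solution. The solution is optimal whenever $b\ge\ell_c(G)$.*

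For $c=1+\varepsilon\le2$ the exponent of $n$ is $O(1/\varepsilon)$. Trying $b=0,1,2,\dots$ produces an optimal solution within time $f(\ell_c(G))\cdot n^{O(1)}$ with no information beyond $G$. If $\mathrm{OPT}(G)$ is known, we can stop there.

The algorithms of [4] also recognize by themselves that they have reached the optimum. In that model we improve three of the five constants.

**Theorem 1.2.** *Given only $G$, an optimal solution can be computed in time*

1. *$1.25284^{\ell}\cdot n^{O(1)}$ for VC, where $\ell=\ell_{3/2}(G)$;*
2. *$2^{O(\ell)}\cdot n^{O(1)}$ for FVS, where $\ell=\ell_c(G)$ for any fixed $c>3/2$;*
3. *$2^{O(\ell\log\ell)}\cdot n^{O(1)}$ for ChVD, where $\ell=\ell_3(G)$.*

The next theorem shows that the other two constants cannot be improved in that model, and that the input $b$ in Theorem 1.1 cannot be dropped.

**Theorem 1.3.** *Assume $\mathrm P\ne\mathrm{NP}$ and the UGC. Let $1\le c<3/2$ for VC, FVS or ChVD, or let $1\le c<2$ for OCT or DFVS. Then no algorithm that solves the problem on all graphs runs in polynomial time on the graphs with $\ell_c(G)=0$. Without the UGC, the same holds for all five problems when $1\le c<2-1/\sqrt2$.*

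| Problem | $f(\ell)$ in Theorem 1.1 | $c$ in [4] | Given $b$ | Given only $G$ | Hard given only $G$ |
|---|---|---|---|---|---|
| VC | $1.25284^\ell$ [9] | $2$ | any $c>1$ | $c=3/2$ | $c<3/2$ |
| FVS | $2.7^\ell$, randomized [17] | $2$ | any $c>1$ | any $c>3/2$ | $c<3/2$ |
| OCT | $2.3146^\ell$ [18] | $2$ | any $c>1$ | $c=2$ [4] | $c<2$ |
| DFVS | $2^{O(\ell\log^*\ell)}$ [19] | $2$ | any $c>1$ | $c=2$ [4] | $c<2$ |
| ChVD | $2^{O(\ell\log\ell)}$ [5] | $13$ | any $c>1$ | $c=3$ | $c<3/2$ |

*Table 1.* The second column cites the algorithms parameterized by solution size, which we use as black boxes. In the last two rows the hidden constant depends on $c$. Using [6] in place of the recent preprint [19] gives $2^{O(\ell\log\ell)}$ for DFVS.

**Techniques.** For OCT and FVS we greedily choose a few vertices outside an optimal solution, until no further choice raises a half-integral relaxation by much. This resembles the fingerprints of Kleitman and Winston [16]. A quantitative form of the persistence arguments of [20, 23] shows that an essential vertex would still raise the relaxation a lot.

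For DFVS and ChVD we consider the centers of large flowers. Among those outside the solution we take an extreme one in a topological or perfect elimination order, an idea that goes back to Chen et al. [6] for DFVS. Its flower reveals a constant fraction of the solution with few errors.

Balcan, Blum and Gupta [2] found a related phenomenon in clustering. If all $(1+\varepsilon)$-approximations are close to a target, one can get close to the target even though approximation is hard in general.

**Organization.** Section 2 contains preliminaries. Sections 3 and 4 give the list detection algorithms, and Section 5 shows how to certify that vertices belong to every optimal solution. Section 6 derives Theorems 1.1 and 1.2. Section 7 proves the lower bounds, and Section 8 lists open questions.

## 2 Preliminaries

Graphs are simple and have $n$ vertices. Digraphs may have opposite arcs. We write $N(A)$ and $N[A]$ for open and closed neighborhoods, and $A+v$ and $A-v$ for adding and removing one element. For other terminology see [7].

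An *obstruction* is an edge for VC, a cycle for FVS, an odd cycle for OCT, and a directed cycle for DFVS. For ChVD it is a *hole*, that is, an induced cycle of length at least four. A *solution* is a vertex set meeting all obstructions. Since $\ell_c$ is nondecreasing in $c$, we may assume that $c$ is rational. In Sections 3 and 4 we take $c=1+\varepsilon$ with $0<\varepsilon\le1$, and ignore the trivial case $k=0$.

We use two standard facts about chordal graphs [8]. They have a *perfect elimination order*, in which the later neighbors of each vertex form a clique. They can also be represented, in polynomial time, as intersection graphs of subtrees of a tree. In such a representation, the subtrees of any clique share a node.

A *flower* at $v$ is a family of obstructions, called *petals*, that contain $v$ and are otherwise disjoint.

**Lemma 2.1** ([4, proof of Lemma 3.3], [11, Lemma 1.3]). *Suppose $\{v\}$ is a solution and the largest flower at $v$ has $p$ petals. Then there is a solution avoiding $v$ of size at most $p$ for FVS and DFVS, and at most $12p$ for ChVD. For FVS and DFVS, a largest flower at any vertex of any graph can be found in polynomial time.*

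A vertex $v$ of a solution $X$ is *$p$-rigid* if $G-(X-v)$ has a flower at $v$ with at least $p$ petals. Applying Lemma 2.1 to $G-(X-v)$ gives the following.

**Corollary 2.2.** *In an optimal solution of size $k$, every $(1+\varepsilon)$-essential vertex is $\varepsilon k$-rigid for FVS and DFVS, and $(\varepsilon k/12)$-rigid for ChVD.*

## 3 Positive results via half-integral relaxations

### 3.1 Odd cycle transversal

**Lemma 3.1.** *$(1+\varepsilon)$-Essential list detection for OCT can be solved in time $n^{O(1/\varepsilon)}$.*

*Proof.* We use the standard reduction to independent sets (cf. [18]). Let $H$ have vertex set $V(G)\times\{0,1\}$. It has an edge $(v,0)(v,1)$ for each $v$, and edges $(u,i)(v,i)$ for $uv\in E(G)$ and $i\in\{0,1\}$. Independent sets of $H$ correspond to properly 2-colored induced subgraphs of $G$. For independent sets $A$ and $U$ of $H$, define
$$s(A)=|N(A)|-|A|,\qquad \sigma(U)=\min\{s(A):A\supseteq U\text{ independent}\}.$$
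Since $H$ has a perfect matching, $\sigma\ge0$.

Let $J=H-N[U]$, and let $\mathrm{LP}(J)$ be its fractional vertex cover number. Half-integrality [20] gives $\sigma(U)=s(U)+2\,\mathrm{LP}(J)-|V(J)|$. So $\sigma$ is computable in polynomial time.

Let $S_U$ be the set of $v\in V(G)$ for which there is no $i$ such that $U+(v,i)$ is independent and $\sigma(U+(v,i))\le\sigma(U)+\varepsilon k$. We list $S_U$ for all independent $U$ with $|U|\le2/\varepsilon$.

Let $X$ be an optimal solution of size $k$, and let $I$ be the independent set given by a 2-coloring of $G-X$. Then $|I|=n-k$, so $\sigma(U)\le s(I)\le2k$ for all $U\subseteq I$. Start with $U=\emptyset$, and keep adding a vertex of $I$ that raises $\sigma$ by more than $\varepsilon k$, as long as one exists. We end with $|U|\le2/\varepsilon$ and $S_U\subseteq X$.

Consider $v\notin S_U$. For some $i$ there is an independent $A\supseteq U+(v,i)$ with $s(A)\le\sigma(U)+\varepsilon k$. We have $U\subseteq A\cap I$ and $N(A\cap I)\subseteq N(A)\setminus I$, so
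$$|N(A)\setminus I|-|A\cap I|\ge\sigma(U).$$
Subtracting this from the bound on $s(A)$ gives $|N(A)\cap I|-|A\setminus I|\le\varepsilon k$. The independent set $(I\setminus N(A))\cup A$ therefore has size at least $n-(1+\varepsilon)k$, and it contains $(v,i)$. It yields a solution of size at most $(1+\varepsilon)k$ that avoids $v$. Hence $S_U$ is faithful. ∎

### 3.2 Feedback vertex set

For $U\subseteq V(G)$, a *$U$-region* is a set $A\supseteq U$ such that each component of $G[A\setminus U]$ is a tree joined to $U$ by exactly one edge. Define
$$\operatorname{cost}(A)=\sum_{w\notin A}\min\{2,|N(w)\cap A|\},$$
and let $\sigma(U)$ now denote the least cost of a $U$-region. Note that $\sigma(\emptyset)=0$.

**Lemma 3.2.** *The value $\sigma(U)$ can be computed in polynomial time.*

*Proof.* Delete the edges inside $U$ and identify $U$ into one vertex $s$, keeping parallel edges. An *$s$-cycle* is a nontrivial closed walk from $s$ that does not visit $s$ in between, never uses an edge twice in a row, and uses each edge at most twice. An *$s$-cycle cover* is a nonnegative vertex weighting $x$ with $x_s=0$ under which every $s$-cycle has weight at least $1$, counted with multiplicity. Wahlström [23] showed that a minimum-weight cover with values in $\{0,\frac12,1\}$ exists and can be found in polynomial time; see also [10, Lemma 2]. We show that its weight is $\sigma(U)/2$.

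Given a region $A$, put $x_w=\frac12\min\{2,|N(w)\cap A|\}$ for $w\notin A$, and $x=0$ on $A$. After the identification $A$ induces a tree, so every $s$-cycle leaves $A$. Its first and last positions outside $A$ each have weight at least $\frac12$. If these positions coincide, the vertex there has two edges to $A$ and has weight $1$. So $x$ is a cover of weight $\operatorname{cost}(A)/2$.

Conversely, given a half-integral cover $x$, let $A$ be the set reachable from $s$ through vertices of weight zero, and fix a spanning tree of it. Any further edge inside $A$ would give an $s$-cycle of weight zero, so $A$ is a region. Each $w\in N(A)$ has $x_w\ge\frac12$. If $w$ has two edges to $A$, it lies on an $s$-cycle of weight $x_w$, so $x_w=1$. Thus $\operatorname{cost}(A)\le2\sum_wx_w$. ∎

The next lemma is the exchange step. We say that a solution $Y$ *isolates* $U$ if $Y\cap U=\emptyset$ and every component of $G-Y-U$ has at most one edge to $U$.

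**Lemma 3.3.** *If $Y$ isolates $U$ and $v\in Y$, then there is a solution avoiding $v$ of size at most*
$$|Y|+|U|+\sigma(U+v)-\sigma(U)+1.$$

*Proof.* Let $A$ be a cheapest $(U+v)$-region, and let $A'$ be the set reachable from $U$ in $G[A\setminus Y]$. Put $B=A\setminus A'$ and $D=N(B)\setminus(A\cup Y)$.

Root each tree of $G[A\setminus(U+v)]$ at the vertex attached to $U+v$. The trees attached to $v$ lie in $B$. Each other tree meets $A'$ in a set closed under taking parents. It follows that:

- $A'$ is a $U$-region;
- each vertex of $B-v$ has at most one neighbor in $A'$;
- each component of $G[B]$ is a tree with at most one edge to $A'\setminus U$.

We compare the costs of $A'$ and $A$. A vertex of $B$ with a neighbor in $A'$ lies in $Y$, so $B$ contributes at most $|A\cap Y|+1$ to $\operatorname{cost}(A')$. A vertex $w\in D$ has at most one neighbor in $A'$, since otherwise its component in $G-Y-U$ would contain a cycle or have two edges to $U$. As $w$ also has a neighbor in $B$, it contributes at least one less to $\operatorname{cost}(A')$ than to $\operatorname{cost}(A)$. No other contribution increases. Therefore
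$$\sigma(U)\le\operatorname{cost}(A')\le\sigma(U+v)-|D|+|A\cap Y|+1.$$

So $Y'=(Y\setminus A)\cup D\cup U$ satisfies the size bound, and it avoids $v$. A cycle in $G-Y'$ would contain a vertex of $Y\cap A\subseteq B$. But each component of $G[B]$ is a tree that is left by at most one edge of $G-Y'$. Hence $Y'$ is a solution. ∎

**Lemma 3.4.** *$(1+\varepsilon)$-Essential list detection for FVS can be solved in time $n^{O(1/\varepsilon)}$, up to a constant factor depending on $\varepsilon$.*

*Proof.* If $k<34/\varepsilon^2$, run an FPT algorithm with budget $k$ and list the minimum solution it finds, if any. Otherwise put $\theta=\varepsilon k/2\ge17/\varepsilon$. For all $U$ with $|U|\le8/\varepsilon$, list
$$S_U=\{v:\sigma(U+v)>\sigma(U)+\theta\}.$$

Let $X$ be an optimal solution of size $k$, and root the trees of $G-X$. For $U$ disjoint from $X$, let $Y_U$ consist of $X$ and those parents of vertices of $U$ that are not themselves in $U$. Every nontrivial path in a rooted tree has an end whose neighbor on the path is its parent. So $Y_U$ meets every path between two vertices of $U$ whose interior is nonempty and disjoint from $U$. Hence $Y_U$ isolates $U$.

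The set reachable from $U$ in $G-Y_U$ is therefore a $U$-region, and its neighbors lie in $Y_U$. This gives $\sigma(U)\le2|Y_U|\le2k+2|U|$.

Start with $U=\emptyset$, and add a vertex of $S_U\setminus X$ as long as one exists. At all times $\theta|U|\le2k+2|U|$, so $|U|\le4k/\theta=8/\varepsilon$. At the end $S_U\subseteq X$. For $v\in X\setminus S_U$, Lemma 3.3 applied to $Y_U$ gives a solution avoiding $v$ of size at most
$$k+2|U|+\theta+1\le k+\theta+17/\varepsilon\le(1+\varepsilon)k.$$
So $S_U$ is faithful. ∎

## 4 Positive results via elimination orders

In this section the problem is DFVS or ChVD. A *fractional flower* at $u$ is a family of obstructions through $u$, again called petals, each with a positive weight and a direction of traversal. The petals through any vertex other than $u$ must have total weight at most $1$. The *value* of the flower is the total weight of its petals. Directed cycles are traversed along their arcs.

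For DFVS, a fractional flower of maximum value is found by a maximum flow computation. For ChVD and $A\subseteq N(u)$, let $\varphi(u,A)$ be the maximum value of a fractional flower whose petals all leave $u$ through a vertex of $A$.

A flower attaining $\varphi(u,A)$ can also be found in polynomial time. Solve the multicommodity flow LP with unit vertex capacities that has a commodity for each pair $a\in A$, $a'\in N(u)\setminus N[a]$, routed in $G-(N[u]\setminus\{a,a'\})$. Decompose the flow into paths, shortcut each to an induced path, and close it through $u$.

**Lemma 4.1.** *Given $G$ and a rational $q>0$, one can compute in polynomial time a set $W\subseteq V(G)$ and at most $n^2$ fractional flowers of value at least $q$, such that the following hold for every solution $X$.*

*(a) Every $4q$-rigid vertex of $X$ lies in $W$.*

*(b) If $W\not\subseteq X$, then one of the flowers has a center $u\in W\setminus X$ such that, on each petal, the first vertex of $W\cup X$ after $u$ belongs to $X$.*

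*Proof for DFVS.* Let $W$ be the set of centers of flowers with at least $q$ petals, and output one such flower for each center. Then (a) is clear. For (b), let $u$ be the last vertex of $W\setminus X$ in a topological order of $G-X$. Each petal at $u$ meets $X$. The vertices it visits after $u$ and before reaching $X$ are later than $u$ in the order, so they are not in $W$. ∎

*Proof for ChVD.* Define
$$A_u=\{a\in N(u):\varphi(u,N(u)\setminus N[a])\ge q\},\qquad W=\{u:\varphi(u,A_u)\ge q\}.$$
For each $u\in W$, output a flower attaining $\varphi(u,A)$ for $A=A_u$, and one for each $A=N(u)\setminus N[a]$ with $a\in A_u$.

(a) Take a flower at $v\in X$ with $r\ge4q$ petals in $G-(X-v)$. Let $B$ be the set of the $2r$ neighbors of $v$ on these petals. Any $A\subseteq N(v)$ with $|A\cap B|\ge r/2$ meets at least $r/4$ petals, and so has $\varphi(v,A)\ge q$.

The graph $G[B]$ is chordal. Its cliques have size at most $r$, since the two neighbors of $v$ on a hole are nonadjacent. The $j$-th vertex in a perfect elimination order of $G[B]$ thus has at most $(j-1)+(r-1)$ neighbors in $B$, and at least $r-j+1$ non-neighbors. For $j\le\lceil r/2\rceil$ the latter number is at least $r/2$, so the vertex lies in $A_v$. Hence $|A_v\cap B|\ge r/2$ and $v\in W$.

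(b) Let $u$ be the first vertex of $W\setminus X$ in a perfect elimination order of $G-X$, and let $K$ be the clique of its later neighbors. If $K\cap A_u=\emptyset$, take $A=A_u$. Otherwise take $A=N(u)\setminus N[a]$ for some $a\in K\cap A_u$. In both cases $A\cap K=\emptyset$, and we have output a flower for $A$.

Let $u=w_0,w_1,\dots$ be one of its petals, and let $w_i$ be its first vertex in $X$. Then $w_0,\dots,w_{i-1}$ is an induced path in $G-X$. If $i>1$, then $w_1$ precedes $u$ in the order, because $w_1\notin K$. No vertex has two nonadjacent later neighbors, so by induction $w_j$ precedes $w_{j-1}$ for all $1\le j<i$. By the choice of $u$, none of $w_1,\dots,w_{i-1}$ lies in $W$. ∎

We iterate this step to obtain list detection when most of the solution is essential. The remaining instances will be solved directly in Section 6.

**Lemma 4.2.** *Let $\gamma=\varepsilon/96$ and $\eta=\gamma^3/2$. For DFVS and ChVD, given $G$ and $k$, one can compute in time $n^{O(1/\varepsilon)}$ a list that contains a $(1+\varepsilon)$-faithful set whenever $\mathrm{OPT}(G)=k$ and $\ell_{1+\varepsilon}(G)\le\eta k$.*

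*Proof.* Put $q=\gamma k$. We build a search tree of depth $\lfloor2/\gamma\rfloor$ whose nodes are vertex sets, with root $\emptyset$. At a node $S$, apply Lemma 4.1 to $G-S$ and $q$, and do the following.

1. Let $T=S\cup W$. Add to the list the set of all $v\in T$ for which $G-(T-v)$ has a fractional flower at $v$ of value at least $q$.
2. For each computed flower, with center $u$, and each $w\in W-u$, let $\nu(w)$ be the weight of the petals on which $w$ is the first vertex of $W$ after $u$. Unless the depth limit is reached, create the child $S\cup D$, where $D=\{w:\nu(w)\ge\gamma/4\}$.

The tree has $n^{O(1/\varepsilon)}$ nodes. Let $X$ be an optimal solution of size $k$, and suppose $\ell=\ell_{1+\varepsilon}(G)\le\eta k$. In particular $\ell\le q/4$. Call a node $S$ at depth $t$ *accurate* if
$$|S\cap X|\ge tq/2\qquad\text{and}\qquad|S\setminus X|\le2t\gamma^2k.$$
The first inequality forces $t\le2/\gamma$, and the second then gives $|S\setminus X|\le4q$. The root is accurate. Let $S$ be a deepest accurate node.

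By Corollary 2.2, essential vertices are $8q$-rigid in $X$. Deleting $S$ destroys at most $4q$ petals of the flower of an essential vertex outside $S$. Such a vertex is therefore $4q$-rigid in the solution $X\setminus S$ of $G-S$, and lies in $W$ by (a). So $T$ contains all essential vertices, and $|X\setminus T|\le\ell$.

Suppose that $W\not\subseteq X$, and consider the flower from (b). Its petals meeting $X\setminus T$ have total weight at most $\ell$. On every other petal, the first vertex of $X$ lies in $W$, and by (b) it is the first vertex of $W$ after the center. Thus $\nu$ has mass at least $q-\ell$ on $X$ and at most $\ell$ outside $X$. Since $\nu\le1$, we get
$$|D\cap X|\ge q-\ell-\gamma k/4\ge q/2,\qquad |D\setminus X|\le4\ell/\gamma\le2\gamma^2k.$$
So $S\cup D$ satisfies both inequalities for depth $t+1$. This implies $t+1\le2/\gamma$, so $S\cup D$ is an accurate node of the tree, contrary to the choice of $S$.

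Hence $W\subseteq X$ and $|T\setminus X|\le4q$. We check that the set listed at $S$ is faithful. An essential vertex $v$ keeps at least $4q$ petals in $G-(T-v)$, so it is included. If $v\in T\setminus X$, then every obstruction in $G-(T-v)$ meets $X\setminus T$. Every fractional flower at $v$ in that graph then has value at most $\ell<q$, so $v$ is excluded. ∎

## 5 Positive results via certification

To stop without being given $b$, an algorithm must rule out smaller solutions. Theorem 1.1 lets it do so with an optimal solution already in hand.

**Definition 5.1.** A *$c$-certifier* is a polynomial-time algorithm that, given $G$ and a solution $X$, returns a vertex set $P$ with the following properties, for some constant $k_0$.

- **C1.** Every optimal solution contains $P$.
- **C2.** If $X$ is optimal and $|X|>4\ell_c(G)+k_0$, then $\mathcal E_c(G)\subseteq P$.

The certifier is *strong* if C2 holds for every optimal $X$, regardless of its size. Throughout this section $k=|X|$.

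### 5.1 Vertex cover

**Lemma 5.2.** *VC has a strong $3/2$-certifier.*

*Proof.* For each vertex $v$, of degree $d_v$, compute a maximal matching $M_v$ of $G-N[v]$. Return $P=\{v:d_v+|M_v|>k\}$. A cover avoiding $v$ has size at least $d_v+|M_v|$, which gives C1.

For $v\notin P$, both $(X-v)\cup N(v)$ and $N(v)\cup V(M_v)$ are covers avoiding $v$. Their sizes are at most $k+d_v$ and $2k-d_v$, so one of them has size at most $3k/2$. ∎

This algorithm uses only the number $k$. It therefore also solves $3/2$-essential detection, which matches the lower bound of [12].

### 5.2 Feedback vertex set

**Lemma 5.3.** *FVS has a $c$-certifier for every $c>3/2$.*

*Proof.* Put $\delta=(c-3/2)/3$ and $k_0=\lceil30/\delta\rceil$. If $k\le k_0$, return $\emptyset$. Otherwise let $p=\lceil k/2\rceil$, and compute the set $R$ of $p$-rigid vertices of $X$.

For each $v\in R$, fix $p$ petals witnessing rigidity. Removing $v$ from them leaves $p$ disjoint paths in the forest $G-X$, which we call the *paths of $v$*. Fix a starting end for each path. For $U\subseteq R$, let $V_U$ be the set of vertices on paths of members of $U$. For $v\in R\setminus U$, let $D(U,v)$ consist of the first vertex of $V_U$ on each path of $v$ that meets $V_U$.

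For every $v\in R$ and every $U\subseteq R-v$ with $|U|\le1/\delta$, compute a 2-approximation to the smallest solution of $G-D(U,v)$ that avoids $v$. The algorithm of [1] for weighted FVS does this when $v$ is given a large weight. If the result together with $D(U,v)$ has size at most $ck$, mark $v$. Also mark all of $X\setminus R$. Return $R$ if at most $k/4$ vertices are marked, and $\emptyset$ otherwise.

If $X$ is optimal, then $R\supseteq\mathcal E_c(G)$ by Corollary 2.2, and no marked vertex is $c$-essential. This proves C2.

For C1, suppose that $R$ is returned and some optimal solution $Y$ misses a vertex of $R$. Then $Y$ meets all paths of that vertex, so $|X\setminus Y|\ge|Y\setminus X|\ge p$. We find an unmarked vertex that should have been marked.

Choose $U\subseteq R\setminus Y$ greedily, until the paths of each $v\in R\setminus Y$ contain at most $\delta k$ vertices of $Y\setminus V_U$. Then $|U|\le1/\delta\le k/30$. At least $k/2-k/4-k/30\ge k/5$ vertices of $X\setminus(Y\cup U)$ are unmarked.

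Call a component of $G-X-Y$ *plain* if it has at most one edge to $X\setminus Y$ and at most one edge to $Y\setminus X$. Since $G-Y$ is a forest, the components with at least two edges to $X\setminus Y$ have at most $2k$ such edges in total. Since $G-X$ is a forest, at most $k$ components have two or more edges to $Y\setminus X$. So at most $3k$ edges join $X\setminus Y$ to components that are not plain. Pick an unmarked $v\in X\setminus(Y\cup U)$ incident to at most $15$ of these edges.

A plain component adjacent to $v$ is disjoint from $V_U$. Indeed, it has no edge to $U$, so no path of a member of $U$ ends in it. At most one edge of $G-X$ leaves it, so no such path passes through it.

Every path of $v$ meets $Y$. Discard the at most $15$ paths that start in a non-plain component, and the at most $\delta k$ paths whose first vertex in $Y$ is outside $V_U$. On each remaining path, the first vertex of $V_U$ is the first vertex of $Y$. Hence $|D(U,v)\cap Y|\ge p-\delta k-15$.

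Now $Y\setminus D(U,v)$ is a solution of $G-D(U,v)$ avoiding $v$, and $|D(U,v)|\le p$. So the solution computed for $U$ and $v$ has total size at most
$$p+2(k-p+\delta k+15)\le 3k/2+2\delta k+30\le ck.$$
Then $v$ was marked, a contradiction. ∎

### 5.3 Chordal vertex deletion

The factor $12$ in Lemma 2.1 is responsible for the constant $13$ in [4]. When a solution is known, we can use a stronger relaxation built on a tree representation of the remaining graph.

**Lemma 5.4.** *Given $G$ and $v$ with $G-v$ chordal, one can compute in polynomial time a number $z$ such that the smallest solution avoiding $v$ has size between $z$ and $2z$.*

*Proof.* Call the neighbors of $v$ *terminals*, and the other vertices of $G-v$ *inner*. A set $Z\not\ni v$ is a solution if and only if, for every component $C$ of the graph induced by the inner vertices outside $Z$, the terminals outside $Z$ adjacent to $C$ form a clique.

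Represent $G-v$ by subtrees $T_w$ of a rooted tree. Let $r_w$ be the top node of $T_w$, and let ${\downarrow}t$ be the set of descendants of a node $t$, including $t$. For a connected vertex set $C$, let $T_C$ be the subtree $\bigcup_{u\in C}T_u$.

*The relaxation.* The variables are a probability distribution $\lambda_t$ on the nodes for each node $t$, a nonnegative measure $y_u$ on the nodes for each inner vertex $u$, and numbers $x_w\ge0$ for $w\neq v$. Write $|y_u|$ for the total mass of $y_u$. Let $z$ be the minimum of $\sum_wx_w$ subject to
$$\begin{aligned}
y_u\le\lambda_t,\quad x_u&=1-|y_u| &&\text{for inner }u\text{ and }t\in T_u,\\
x_a&\ge1-\lambda_t(T_a) &&\text{for terminals }a\text{ and }t\in T_a.
\end{aligned}$$
This is a linear program of polynomial size.

Given a solution $Z$ avoiding $v$, choose for each component $C$ a node $h_C$ common to the subtrees of its surviving terminal neighbors. Let $\lambda_t$ for $t\in T_C$, and $y_u$ for $u\in C$, be the unit mass at $h_C$. This is consistent because the subtrees $T_C$ are disjoint. Let every other $\lambda_t$ be the unit mass at $t$, and every other $y_u$ be zero. With $x$ the indicator of $Z$, all constraints hold. So $z\le|Z|$.

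*Moving mass toward the root.* Fix an optimal LP solution, and let $g(\alpha)=\max\{0,2\alpha-1\}$. For a measure $\mu$ of mass at most $1$, define
$$\mu'(t)=g(\mu({\downarrow}t))-\sum_{s\text{ child of }t}g(\mu({\downarrow}s)),$$
so that $\mu'({\downarrow}t)=g(\mu({\downarrow}t))$.

We claim that $\mu\le\lambda$ implies $\mu'\le\lambda'$. At most one child $s$ of $t$ has $\lambda({\downarrow}s)>1/2$. If there is none, the claim at $t$ is immediate. Otherwise both values at $t$ have the form $g(\alpha+\beta)-g(\alpha)$, where $\alpha$ is the mass of ${\downarrow}s$ and $\beta$ is the mass of ${\downarrow}t\setminus{\downarrow}s$. This expression is nondecreasing in both arguments, as $g$ is convex and nondecreasing. The claim follows, and comparison with the zero measure shows $\mu'\ge0$.

Thus each $\lambda'_t$ is a probability distribution, $y'_u\le\lambda'_t$ for $t\in T_u$, and $|y'_u|\ge1-2x_u$.

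Let $a$ be a terminal with $x_a<1/2$, and let $t\in T_a$. If $\lambda'_t(h)>0$, then ${\downarrow}h$ and $T_a$ both have $\lambda_t$-mass above $1/2$, so they intersect. Hence
$$\lambda'_t\text{ is supported on }T_a\text{ and the ancestors of }r_a. \tag{1}$$
In particular $\lambda'_t(T_a)=\lambda'_t({\downarrow}r_a)\ge1-2x_a$.

*Rounding.* The set $\Omega_t=\{(h,\rho):0\le\rho<\lambda'_t(h)\}$ has measure $1$. We couple uniform points $\omega_t\in\Omega_t$ from the root downward, starting with a uniform point at the root. For a child $s$ of $t$, put $\omega_s=\omega_t$ if $\omega_t\in\Omega_s$, and otherwise draw $\omega_s$ uniformly from $\Omega_s\setminus\Omega_t$. Then $\omega_s$ is uniform in $\Omega_s$. The *label* of $t$ is the first coordinate of $\omega_t$.

Keep an inner vertex $u$ if $\omega_{r_u}=(h,\rho)$ satisfies $\rho<y'_u(h)$. In that case $\omega_{r_u}\in\Omega_t$ for all $t\in T_u$, so all nodes of $T_u$ have the same label. Keep a terminal $a$ if $x_a<1/2$ and the label of $r_a$ lies in $T_a$. Let $Z$ be the set of vertices of $G-v$ that are not kept. Each $w$ lies in $Z$ with probability at most $2x_w$, so $\mathbb E|Z|\le2z$.

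It remains to show that $Z$ is a solution. Let $C$ be a component of kept inner vertices. All nodes of $T_C$ have one label $h$. Let $h^*$ be the node of $T_C$ closest to $h$. We show that $h^*\in T_a$ for every kept terminal $a$ adjacent to $C$, so that these terminals form a clique. Pick $t\in T_a\cap T_C$.

- If $h\in T_a$, then $T_a$ contains the path from $h$ to $t$, and this path contains $h^*$.
- Otherwise $h$ is a proper ancestor of $r_a$, by (1). Since $a$ was kept, the label of $r_a$ is not $h$, so $r_a\notin T_C$. Then $T_C$ lies below $r_a$, and $h^*$ is its top node. This node is on the path from $r_a$ to $t$, and hence in $T_a$. ∎

**Corollary 5.5.** *ChVD has a strong $3$-certifier.*

*Proof.* For $v\in X$, let $z_v$ be the number from Lemma 5.4 for $G-(X-v)$. Return $P=\{v\in X:z_v>k\}$. A solution avoiding $v$ has at least $z_v$ vertices outside $X$, which gives C1. If $v\in X\setminus P$, then $X-v$ extends to a solution avoiding $v$ of size at most $k+2z_v\le3k$. ∎

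## 6 Consequences for parameterized algorithms

Let $\mathcal A(G,b)$ be an algorithm that runs in time $f(b)\cdot n^{O(1)}$, returns a minimum solution if $\mathrm{OPT}(G)\le b$, and fails otherwise. The algorithms cited in Table 1 provide this, using self-reduction where needed. For the randomized FVS algorithm, repetition makes the error probability negligible.

**Proof of Theorem 1.1.** We may assume $c=1+\varepsilon\le2$. For each $k\in\{1,\dots,n\}$, compute the list given by the example in Section 1, Lemma 3.1, Lemma 3.4 or Lemma 4.2, and add $\emptyset$ to it. For each listed set $S$, run $\mathcal A(G-S,b)$. If it returns $Z$, record the solution $S\cup Z$. For DFVS and ChVD, also record the result of $\mathcal A(G,\lceil b/\eta\rceil)$. Output a smallest recorded solution, or $V(G)$ if there is none.

Suppose $b\ge\ell_c(G)$, and let $k=\mathrm{OPT}(G)$. If a faithful set $S$ is listed, then $\mathrm{OPT}(G-S)=k-|S|\le\ell_c(G)\le b$, and an optimal solution is recorded. Otherwise the problem is DFVS or ChVD, and $\ell_c(G)>\eta k$. Then $k<b/\eta$, so the additional call finds an optimal solution.

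The running time is $f(b)\cdot n^{O(1/\varepsilon)}$ for VC, FVS and OCT. For DFVS and ChVD it is $f(\lceil b/\eta\rceil)\cdot n^{O(1/\varepsilon)}$, which has the form stated in Table 1. ∎

**Proof of Theorem 1.2.** For FVS, let $\mathcal A$ be a deterministic $2^{O(b)}\cdot n^{O(1)}$ algorithm [7], also inside Theorem 1.1. Take the certifier from Section 5. For $b=0,1,2,\dots$, do the following.

1. For FVS only, run $\mathcal A(G,4b+k_0)$. If it succeeds, output its solution and stop.
2. Compute a solution $X$ by Theorem 1.1 with parameter $b$, and let $P$ be the output of the certifier on $X$. If $\mathcal A(G-P,b)$ returns $Z$, output $P\cup Z$ and stop.

By C1, any output is optimal. Suppose round $b=\ell_c(G)$ is reached and step 1 does not stop the algorithm. Then $X$ is optimal, and $P\supseteq\mathcal E_c(G)$ by C2. So $\mathrm{OPT}(G-P)\le b$, and step 2 succeeds. The stated running times follow. ∎

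## 7 Hardness results

A *link* between vertices $u$ and $w$ is an obstruction through both whose other vertices are new. For VC it is the edge $uw$, and for DFVS it is a pair of opposite arcs. For FVS and OCT it is a triangle containing the edge $uw$, and for ChVD it is a 4-cycle containing that edge.

**Observation 7.1.** *Obtain $H$ from a graph $H_0$ by replacing each edge with a link. Every vertex cover of $H_0$ is a solution of $H$. Every solution of $H$ yields a vertex cover of $H_0$ that is no larger. If the solution avoids a given $v\in V(H_0)$, the cover can be chosen to avoid $v$.*

*Proof.* Deleting a vertex cover leaves a forest, which is edgeless for VC and DFVS. Conversely, replace each new vertex in a solution by an end of its link other than $v$. ∎

We first show that the range of $c$ in Theorem 1.1 is the largest possible. This makes precise a remark in [4].

**Proposition 7.2.** *Unless $\mathrm{NP}=\mathrm{RP}$, Theorem 1.1 fails at $c=1$ for each of the five problems and every function $f$.*

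*Proof.* Take a 3-CNF formula with $m$ clauses and at most one satisfying assignment. Let $H_0$ have a vertex for each clause and each assignment to its variables that satisfies it, and join inconsistent assignments by edges. Independent sets have size at most $m$, and those of size $m$ correspond to satisfying assignments.

If the formula is satisfiable, $H_0$ therefore has a unique minimum vertex cover, and $\ell_1(H)=0$ by Observation 7.1. So the algorithm, run on $H$ with $b=0$, returns a solution of size $|V(H_0)|-m$ exactly when the formula is satisfiable. By Valiant and Vazirani [22], this implies $\mathrm{NP}=\mathrm{RP}$. ∎

For Theorem 1.3 we start from gap instances, as do the detection lower bounds of [12]. We need the *entire* optimal solution to become essential. Say that a problem is *$\beta$-hard* if the following task is NP-hard for every small $\delta>0$: given $H$ and a solution $C$, distinguish
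$$\mathrm{OPT}(H)\le(\beta+\delta)|C|\qquad\text{from}\qquad\mathrm{OPT}(H)\ge(1-\delta)|C|.$$

The following results are known, each with $C=V(H)$.

- VC is $(1/\sqrt2)$-hard [14], and it is $(1/2)$-hard under the UGC [15].
- DFVS is $0$-hard under the UGC [21].
- OCT is $0$-hard under the UGC. Indeed, it is then NP-hard to distinguish graphs with two disjoint independent sets of size $(1/2-\delta)n$ from graphs with no independent set of size $\delta n$ [3].

By Observation 7.1, both results for VC transfer to all five problems, with $C=V(H_0)$. Theorem 1.3 therefore follows from the next lemma.

**Lemma 7.3.** *Let a problem be $\beta$-hard and let $1\le c<2-\beta$. If an algorithm solves it on all graphs, and runs in polynomial time when $\ell_c(G)=0$, then $\mathrm P=\mathrm{NP}$.*

*Proof.* Choose $\delta>0$ with $2-\beta-3\delta>c$. Given $H$ and $C$, put $k=|C|$. We may assume that $k$ exceeds any fixed constant, since otherwise $\mathrm{OPT}(H)$ can be found by brute force. Obtain $G$ by adding a set $I$ of $\lfloor(1-\beta-2\delta)k\rfloor$ new vertices, with a link between every vertex of $C$ and every vertex of $I$. Then $C$ is a solution of $G$.

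Suppose $\mathrm{OPT}(H)\le(\beta+\delta)k$. Deleting $I$ leaves $H$ with at most some pendant paths added. So $I$ together with an optimal solution of $H$ solves $G$, and $\mathrm{OPT}(G)<k$.

Suppose instead that $\mathrm{OPT}(H)\ge(1-\delta)k$. A solution of $G$ avoiding some $v\in C$ has at least $(1-\delta)k$ vertices in $H$. It also has at least $|I|$ vertices outside $H$, one for each new link at $v$. Its size is thus at least $(2-\beta-3\delta)k-1>ck$. Hence $\mathrm{OPT}(G)=k$, all of $C$ is $c$-essential, and $\ell_c(G)=0$.

Run the algorithm on $G$ for the polynomial number of steps guaranteed when $\ell_c(G)=0$. We are in the second case exactly when it halts in that time with a solution of size $k$. ∎

## 8 Conclusion

For the five problems in the main theorem of [4], a vertex can be removed from the exponential search as soon as avoiding it costs any fixed fraction of the optimum. The thresholds $3/2$ and $2$ arise only when the algorithm must also establish that its solution is optimal.

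Several questions remain. When only the graph is given, we have not determined the threshold for ChVD, which lies between $3/2$ and $3$ under the UGC. For FVS in that model, can one reach $c=3/2$ itself, and with the base $2.7$? Finally, can the factor $n^{O(1/\varepsilon)}$ in Theorem 1.1 be replaced by $g(\varepsilon)\cdot n^{O(1)}$?
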